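\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\title{Minmax Regret Sink Location on Dynamic Flow Paths\\
with General Capacities in Quadratic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a dynamic flow network, each edge has a travel time and a capacity that
limits the rate at which flow can enter it. The sink location problem asks
where to put an exit so that the supplies at the vertices reach it as early as
possible. In the minmax regret version, each supply is only known to lie in an
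interval, and the exit should minimize the worst-case loss against an exit
chosen with full knowledge of the supplies.

On a path with uniform capacities, the minmax regret $1$-sink problem can be
solved in linear time. For general capacities the best previous bound was
$O(n^4\log n)$, due to Golin and Sandeep. This paper gives a deterministic
$O(n^2)$ time algorithm.

It also gives two reductions that limit further progress. The problem is at
least as hard as 3SUM, even if all supplies are positive. If supplies may be
zero, it is also at least as hard as deciding, for four sets of integers of
magnitude $O(n)$, whether there are $a\in A$ and $b\in B$ with $b-a\in Z$ and
$b+a\in D$. We know of no truly subquadratic algorithm for the latter problem.
\end{abstract}

\section{Introduction}

Dynamic flows, which go back to Ford and Fulkerson \cite{FF}, describe movement
through a network over time. Each vertex starts with some amount of flow, its
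\emph{weight}. Each edge has a \emph{length}, the time needed to cross it, and
a \emph{capacity}, the largest rate at which flow may enter it. Flow that
reaches an edge faster than this rate has to queue. In models of evacuation the
flow is usually required to be \emph{confluent}, meaning that everything passing
through a vertex leaves it in the same direction. The \emph{sink location}
problem is to place the exits so that the last evacuee arrives as early as
possible.

When the weights are known, near-linear algorithms exist for paths \cite{BGHKK}
and, with one sink, for trees \cite{MUMF}. Both allow general capacities.

The \emph{minmax regret} model \cite{KY} covers the case in which the weight of
vertex $i$ is only known to lie in an interval $[w_i^-,w_i^+]$. A choice of
weights is a \emph{scenario}. The regret of a sink under a scenario is its
evacuation time minus the best evacuation time of any sink. One looks for a sink
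whose largest regret is as small as possible.

For one sink on a path with uniform capacities, an $O(n\log^2 n)$ bound
\cite{Cheng} was lowered to $O(n\log n)$ \cite{Hig,Wang} and then to $O(n)$
\cite{BK}. Uniform capacities have also been treated for $k$ sinks on a path
\cite{AAGS} and for trees \cite{HGK,BK}. Fujie et al.\ \cite{Fujie} allow general
capacities, but in a different model, with a minsum objective and weights that
depend on a single parameter. For interval weights and general capacities, the
only algorithm we know of is that of Golin and Sandeep \cite{GS}. It takes
$O(n^4\log n)$ time, and its authors name $O(n^3\log n)$ as a possible next step.
We prove the following.

\begin{theorem}\label{thm:main}
On a path with general capacities, a minmax regret $1$-sink and its regret can
be computed deterministically in $O(n^2)$ time.
\end{theorem}

It is natural to ask whether near-linear time is possible, as it is for uniform
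capacities. Our second result is evidence that it is not. The 3SUM problem
\cite{GO} asks whether three given sets of $n$ integers contain a solution of
$a+b=z$. In the problem that we call \emph{Sum--Difference}, the input consists
of sets $A,B\subseteq\{0,\dots,N\}$, $Z\subseteq\{-N,\dots,N\}$ and
$D\subseteq\{0,\dots,2N\}$. The question is whether some $a\in A$ and $b\in B$
satisfy $b-a\in Z$ and $b+a\in D$.

\begin{theorem}\label{thm:hard}
Let $\beta>1$. Suppose that either a minmax regret $1$-sink or its regret can be
computed in $O(n^\beta)$ time on paths whose data are $O(\log n)$-bit rationals.
Then:
\begin{itemize}
\item[(a)] 3SUM on $n$ integers of polynomial size can be solved in $O(n^\beta)$
time. This only requires instances with all $w_i^->0$ and all capacities in
$[1/2,2]$.
\item[(b)] Sum--Difference can be solved in $O(N^\beta)$ time.
\end{itemize}
\end{theorem}

The conjecture that 3SUM needs quadratic time was recently refuted \cite{AV}, and
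the best exponent we know of is slightly above $1.92$ \cite{Fast}. So part (a)
does not give a quadratic bound, but it does show that an $O(n^{1.92})$ algorithm
would improve on 3SUM. Part (b) shows that the exponent in
Theorem~\ref{thm:main} is optimal unless Sum--Difference is truly subquadratic.
Sum--Difference tests four pairwise independent linear forms in two variables.
So does the detection of four-term arithmetic progressions, which is conjectured
to need quadratic time \cite{DFG,Fischer}. We do not, however, have a reduction
between these two problems.

Two ideas are taken from \cite{GS}. The regret is split into a left and a right
part, and worst-case scenarios take upper bounds on one stretch of the path and
lower bounds outside it. The cost of the algorithm in \cite{GS} comes from
searching $\Theta(n^2)$ two-parameter families of such scenarios. The main new
step here is to show that $O(n)$ one-parameter families are enough.

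Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:red} proves the
structural result behind the one-parameter families. Section~\ref{sec:alg}
derives Theorem~\ref{thm:main} from Theorem~\ref{thm:chains}, which says that
these families can be replaced by $O(n^2)$ candidates. Section~\ref{sec:env}
proves the lemma on upper envelopes that is needed for this, and
Section~\ref{sec:chains} proves Theorem~\ref{thm:chains}.
Section~\ref{sec:hard} contains the two reductions, and Section~\ref{sec:conc}
lists what remains open.

\emph{Note: Sinks may lie anywhere on the path. Theorem~\ref{thm:main} also
holds when they must be vertices; see the end of Section~\ref{sec:chains}.}

\section{Preliminaries}\label{sec:prelim}

\subsection{Dynamic Confluent Flows on Paths}

We use the notation of \cite{GS}, omitting the name of the path. The vertices
$v_0,\dots,v_n$ lie at positions $x_0<\dots<x_n$. Edge $e_i$ joins $v_i$ to
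$v_{i+1}$. It has length $x_{i+1}-x_i$ and capacity $c_i>0$. A sink is a point of
$[x_0,x_n]$. For $x<x'$, let $c(x,x')$ be the least capacity of an edge that
meets the open interval $(x,x')$. A scenario $s$ gives $v_i$ a weight
$w_i(s)\ge0$, and $W_{i,j}(s)=\sum_{t=i}^j w_t(s)$.

\begin{lemma}[\cite{AAGS}, as stated in \cite{GS}]\label{lem:evac}
The time to evacuate $s$ to $x$ is
$\Theta(x:s)=\max\{\Theta_L(x:s),\Theta_R(x:s)\}$, where
\begin{align*}
\Theta_L(x:s)&=\max_{i:\,x_i<x}g_i(x:s), &
g_i(x:s)&=x-x_i+\frac{W_{0,i}(s)}{c(x_i,x)},\\
\Theta_R(x:s)&=\max_{j:\,x_j>x}h_j(x:s), &
h_j(x:s)&=x_j-x+\frac{W_{j,n}(s)}{c(x,x_j)}.
\end{align*}
Here $g_i$ is replaced by $0$ if $W_{0,i}(s)=0$, $h_j$ is replaced by $0$ if
$W_{j,n}(s)=0$, and empty maxima are $0$.
\end{lemma}

\begin{observation}\label{obs:mono}
$\Theta_L(x:s)$ is nondecreasing in $x$ and in every weight. If
$\Theta_L(y:s)>0$ and $x>y$, then $\Theta_L(x:s)\ge\Theta_L(y:s)+x-y$. On each
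interval $(x_u,x_{u+1}]$, the function $\Theta_L$ is either zero or linear with
slope $1$. The mirror statements hold for $\Theta_R$.
\end{observation}

In particular $\Theta(\cdot:s)$ is lower semicontinuous, so it attains its
minimum $\Theta_\OPT(s)$. A minimizer is an \emph{optimal sink} for $s$.

\subsection{Regret}

The input gives bounds $0\le w_i^-\le w_i^+$, and a scenario is \emph{legal} if
it respects them. Set
\[
R(x:s)=\Theta(x:s)-\Theta_\OPT(s),\qquad
R_{\max}(x)=\sup_{s\text{ legal}}R(x:s).
\]
We use a supremum because $\Theta$ can jump when a weight drops to zero. The
problem is to minimize $R_{\max}(x)$ over $x$.

Let $s^-$ and $s^+$ be the scenarios of all lower and all upper bounds, with
partial sums $W^-_{i,j}$ and $W^+_{i,j}$. The \emph{surplus} of $s$ at $v_i$ is
$w_i(s)-w_i^-$. Put $S_i=W^+_{0,i}-W^-_{0,i}$ and $S_{-1}=0$.

\begin{definition}
For $0\le p\le q\le S_n$, let $s[p,q]$ be the legal scenario whose surplus at
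$v_i$ is the length of $[S_{i-1},S_i]\cap[p,q]$.
\end{definition}

These are the two-varying scenarios of \cite{GS}. Every legal scenario reaches
every sink by time $T_{\max}=x_n-x_0+W^+_{0,n}/\min_i c_i$.

\subsection{Technical Observations for later use}

It will be convenient to fix a deadline and ask how much weight can meet it.
Write $t^+=\max(t,0)$. For $T\ge0$ and $x_i<y<x_j$, define
\[
a_i(y,T)=c(x_i,y)\,(T-y+x_i)^+,\qquad
\bar a_j(y,T)=c(y,x_j)\,(T+y-x_j)^+ .
\]

\begin{observation}\label{obs:deadline}
$\Theta_L(y:s)\le T$ if and only if $W_{0,i}(s)\le a_i(y,T)$ for all $x_i<y$.
Likewise, $\Theta_R(y:s)\le T$ if and only if $W_{j,n}(s)\le\bar a_j(y,T)$ for
all $x_j>y$. Also, $a_i$ is nondecreasing in $T$ and nonincreasing in $y$.
\end{observation}

Arithmetic on reals has unit cost. All values $c(x_i,x_j)$ are tabulated once,
in $O(n^2)$ time. Outside Lemma~\ref{lem:evac}, an empty maximum is $-\infty$.

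A matrix $M$ over $\mathbb R\cup\{-\infty\}$ is \emph{totally monotone} if
$M(u,i)<M(u,i')$ implies $M(u',i)<M(u',i')$ whenever $u<u'$ and $i<i'$. The
positions of its leftmost row maxima are then nondecreasing.

\begin{lemma}[\cite{SMAWK}]\label{lem:smawk}
If each entry of a totally monotone $m\times m'$ matrix can be evaluated in
$O(1)$ time, then all its leftmost row maxima can be found in $O(m+m')$ time.
\end{lemma}

\section{Reduction to scenarios with one parameter}\label{sec:red}

Fix a legal scenario $s$, an optimal sink $y$ for $s$, and a point $x>y$ with
$R(x:s)>0$. Put $T=\Theta_\OPT(s)$. Since
$\Theta_R(x:s)\le\Theta_R(y:s)\le T<\Theta(x:s)$, there is an index $k$ with
$x_k<x$ and
\[
\Theta(x:s)=\Theta_L(x:s)=g_k(x:s)>0 .
\]
We have $w_k(s)>0$, because otherwise $g_{k-1}(x:s)>g_k(x:s)$. Put
$\gamma=c(x_k,x)$. The first lemma says that no edge between $y$ and $x_k$ is
much narrower than $\gamma$.

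\begin{lemma}\label{lem:narrow}
Suppose that $x_u<y<x_{u+1}$ for some $u<k$. Then $c_j>\gamma/2$ for all
$u\le j<k$.
\end{lemma}

\begin{proof}
We have $T>0$, since $w_k(s)>0$. If $\Theta_L(y:s)<T$, then moving $y$ slightly
to the right would reduce $\Theta$. So $\Theta_L(y:s)=T$. By
Observation~\ref{obs:mono}, the number $g=g_k(x:s)$ satisfies
\begin{equation}\label{eq:far}
g\ge T+x-y .
\end{equation}
Also $W_{0,u}(s)>0$, so for $u\le j<k$,
\[
g\ge g_j(x:s)\ge x-x_j+\frac{W_{0,j}(s)}{c_j},\qquad
T\ge h_{j+1}(y:s)\ge\frac{W_{j+1,k}(s)}{c_j}.
\]
If $\gamma\ge2c_j$, these two inequalities give
\[
2g\le 2(x-x_k)+\frac{W_{0,k}(s)}{c_j}\le 2(x-x_k)+g-(x-x_j)+T .
\]
Hence $g\le T+x-x_k-(x_k-x_j)<T+x-y$, contradicting \eqref{eq:far}.
\end{proof}

\begin{definition}
Let $s'$ be a legal scenario with $w_j(s')=w_j^-$ for all $j>k$, and let $y'$ be
a sink. The pair $(s',y')$ is \emph{$k$-saturated} if $w_j(s')=w_j^+$ whenever
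$y'<x_j\le x_k$. It is \emph{$k$-anchored} if $y'=x_u$ for some $u<k$.
\end{definition}

\begin{theorem}\label{thm:red}
There is a $k$-saturated or $k$-anchored pair $(s',y')$ with $W_{0,k}(s')>0$ and
\[
g_k(x:s')-\Theta(y':s')\ge R(x:s).
\]
\end{theorem}

\begin{proof}
Lower all weights after $v_k$ to their lower bounds, and call the result $s_1$.
Then $g_k(x:s_1)=g_k(x:s)$ and $\Theta(y:s_1)\le T$. If $y\ge x_k$, the pair
$(s_1,y)$ is $k$-saturated. If $y$ is a vertex to the left of $x_k$, it is
$k$-anchored.

It remains to treat $x_u<y<x_{u+1}$ with $u<k$. Put
\[
F=\sum_{j=u+1}^k\bigl(w_j^+-w_j(s_1)\bigr),\qquad
t=\min\{x_{u+1}-y,\ F/\gamma\}.
\]
Obtain $s'$ from $s_1$ by distributing $\gamma t$ more weight over
$v_{u+1},\dots,v_k$ in any legal way. Put $y'=y+t$. Then
$g_k(x:s')=g_k(x:s)+t$, so the required inequality follows if
$\Theta(y':s')\le T+t$. We check this with Observation~\ref{obs:deadline}.
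\begin{itemize}
\item For $i\le u$, we have $a_i(y',T+t)=a_i(y,T)$, and $W_{0,i}$ is unchanged.
\item For $j\le k$ with $x_j>y'$, the sum $W_{j,n}$ has grown by at most
$\gamma t$. We have $T+y-x_j>0$ because $w_k(s)>0$. So by
Lemma~\ref{lem:narrow},
\[
\bar a_j(y',T+t)\ge c(y,x_j)\,(T+y-x_j+2t)\ge\bar a_j(y,T)+\gamma t .
\]
\item For $j>k$, the sum $W_{j,n}$ is unchanged and $\bar a_j$ has not decreased.
\end{itemize}
If $t=F/\gamma$ or $y'=x_k$, then $(s',y')$ is $k$-saturated. Otherwise
$y'=x_{u+1}<x_k$ and the pair is $k$-anchored.
\end{proof}

\paragraph{Comparison to the two-varying scenarios.}
In general both ends of $s[p,q]$ have to vary. For a saturated pair, the right
end is fixed by $k$. For an anchored pair, the competing sink is a fixed vertex,
and a deadline for that sink determines both ends. Either way, one index and one
real parameter remain.

\section{The Algorithm}\label{sec:alg}

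A \emph{candidate} is a triple $\pi=(E,T,b)$, where $E\ge0$ and $b$ is a vertex
index. It stands for a scenario, or a limit of scenarios, that has total surplus
$E$ on $v_0,\dots,v_b$ and can be evacuated somewhere by time $T$. A \emph{chain}
is a list of candidates along which $E$ and $b$ are nondecreasing. Given a
collection of candidates, set
\begin{equation}\label{eq:G}
G(x)=\max_{(E,T,b)}\ \max_{k:\ k\ge b,\ x_k<x}
\left\{x-x_k+\frac{W^-_{0,k}+E}{c(x_k,x)}-T\right\}.
\end{equation}
The next theorem is proved in Section~\ref{sec:chains}.

\begin{theorem}\label{thm:chains}
In $O(n^2)$ time one can construct $O(n)$ chains of $O(n)$ candidates each, such
that for every $x$:
\begin{itemize}
\item[(a)] $G(x)\le R_{\max}(x)$;
\item[(b)] $G(x)\ge R(x:s)$ for every legal $s$ that has $R(x:s)>0$ and an
optimal sink to the left of $x$.
\end{itemize}
\end{theorem}

Let $H$ be the function obtained in the same way from the mirrored path.

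\begin{corollary}\label{cor:GH}
$R_{\max}(x)=\max\{0,G(x),H(x)\}$.
\end{corollary}

Write $\mu_j=1/c_j$ and $K_k(\mu)=W^-_{0,k}\,\mu-x_k$. For $\pi=(E,T,b)$, write
$L_\pi(\mu)=E\mu-T$ and $b(\pi)=b$. All these lines have nonnegative slopes, so
\begin{equation}\label{eq:G2}
G(x)=x+\max\bigl\{L_\pi(\mu_j)+K_k(\mu_j)\ :\ b(\pi)\le k\le j,\ x_j<x\bigr\}.
\end{equation}
Thus $G$ is nondecreasing, and on each $(x_u,x_{u+1}]$ it is $-\infty$ or linear
with slope $1$. The mirror statements hold for $H$.

We search for the place where $G$ overtakes $H$. To avoid a logarithmic factor,
the cost of a step is made to shrink with the search interval, as in
prune-and-search \cite{Megiddo}. Attach each candidate $\pi$ with $b(\pi)<n$ to
the edge $e_{b(\pi)}$, and do the same on the mirrored path. The \emph{load} of
an edge is $n$ plus the number of candidates attached to it. Let $\omega(l,r)$ be
the total load of $e_l,\dots,e_{r-1}$. Then $\omega(0,n)=O(n^2)$.

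\begin{definition}
For $l<r$, the \emph{state} of $[l,r]$ consists of $G(x_l)$ and, for all
$l\le j<r$, the numbers
\[
Y_j=\max_{b(\pi)<l}L_\pi(\mu_j),\qquad
Z_j=\max_{b(\pi)\le k<l}\bigl\{L_\pi(\mu_j)+K_k(\mu_j)\bigr\}.
\]
\end{definition}

The state of $[0,n]$ is identically $-\infty$. For $m<r$, the state of $[l,m]$ is
part of the state of $[l,r]$.

\begin{lemma}\label{lem:step}
Given the state of $[l,r]$ and $l<m\le r$, one can compute $G(x_m)$, and the
state of $[m,r]$ if $m<r$, in $O(\omega(l,r))$ time.
\end{lemma}

\begin{proof}
Call $\pi$ \emph{local} if $l\le b(\pi)<m$. The local candidates of a chain form
a contiguous sublist, whose ends can be read from a table built once in $O(n^2)$
time. We may spend $O((r-l)^2)$ time overall. On each chain we may also spend
time linear in $r-l$ plus the length of its sublist.

\emph{Computing $G(x_m)$.}
Split the terms of \eqref{eq:G2} into four groups. Those with $j<l$ have maximum
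$G(x_l)-x_l$. For $l\le j<m$, those with $k<l$ have maximum $Z_j$, and those with
$b(\pi)<l\le k$ have maximum $Y_j+\max_{l\le k\le j}K_k(\mu_j)$. These are found
directly. The remaining terms have maximum
\[
\max_{l\le k<m}\Bigl\{K_k(\nu_k)+\max_{l\le b(\pi)\le k}L_\pi(\nu_k)\Bigr\},
\qquad\text{where }\nu_k=1/c(x_k,x_m).
\]
We compute this one chain at a time. As $k$ increases, the lines $L_\pi$ arrive
in order of nondecreasing slope, and the query points $\nu_k$ are nonincreasing.
Keep the upper envelope of the lines on a stack, with the steepest on top. To
answer a query, pop the top line as long as the line below it is at least as
large at $\nu_k$, and then read the top line. A popped line is dominated at all
later query points. So each chain takes linear time.

\emph{Computing the new state.}
Tabulate $\hat K_b(\mu_j)=\max_{b\le k<m}K_k(\mu_j)$ for $l\le b<m$ and
$m\le j<r$. The new values are
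\begin{align*}
Y'_j&=\max\Bigl\{Y_j,\ \max_{\pi\text{ local}}L_\pi(\mu_j)\Bigr\},\\
Z'_j&=\max\Bigl\{Z_j,\ Y_j+\hat K_l(\mu_j),\
\max_{\pi\text{ local}}\bigl(L_\pi(\mu_j)+\hat K_{b(\pi)}(\mu_j)\bigr)\Bigr\}.
\end{align*}
For one chain, the inner maxima are the row maxima of two matrices. Their rows
are the indices $j$, sorted by $\mu_j$, and their columns are the local
candidates in chain order. If $\pi$ precedes $\pi'$, then $L_{\pi'}-L_\pi$ is
nondecreasing in $\mu$. For $b<b'$, so is
\[
\hat K_{b'}-\hat K_b=\min\Bigl\{0,\ \hat K_{b'}-\max_{b\le k<b'}K_k\Bigr\},
\]
because the slope of $K_k$ is nondecreasing in $k$. Both matrices are therefore
totally monotone, and Lemma~\ref{lem:smawk} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct the chains for $G$ and for $H$. Maintain an interval $[l,r]$, its state
and its mirrored state, such that
\[
G(x_l)\le H(x_l)\quad\text{and}\quad G(x_r)\ge H(x_r).
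\]
This holds for $[0,n]$, since $G(x_0)=H(x_n)=-\infty$. By Corollary~\ref{cor:GH}
and monotonicity, no point to the left of $x_l$ is better than $x_l$, and no
point to the right of $x_r$ is better than $x_r$.

To \emph{test} an index $m$ with $l<m<r$, compute $G(x_m)$ and $H(x_m)$ by
Lemma~\ref{lem:step}. Set $l=m$ if $G(x_m)\le H(x_m)$, and set $r=m$ otherwise.

In each round, choose $j$ with $l\le j<r$ such that $\omega(l,j)$ and
$\omega(j+1,r)$ are both at most $\omega(l,r)/2$. Test $j$ and then $j+1$,
skipping an index that is not strictly inside the current interval. Afterwards
the interval is a single edge, or its load has been halved. All rounds together
therefore take $O(\omega(0,n))=O(n^2)$ time.

When $r=l+1$, one more use of Lemma~\ref{lem:step} on each side gives $G$ and $H$
at both endpoints. Inside the edge,
\[
G(x)=G(x_r)-(x_r-x),\qquad H(x)=H(x_l)-(x-x_l).
\]
The value of $\max\{G,H\}$ at each endpoint is at most its limit from inside the
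edge. So the minimum is attained at an endpoint or where these two lines cross,
and it is found in $O(1)$ time.
\end{proof}

\section{Upper Envelopes and the Key Technical Lemma}\label{sec:env}

A function on an interval is \emph{piecewise linear of size $m$} if the interval
is partitioned into $m$ \emph{pieces}, each a point or an open interval, on which
the function is linear. Jumps are allowed. To \emph{construct} such a function is
to list its pieces in order, together with their equations.

\begin{lemma}\label{lem:all}
For any scenario $s$, all the values $\Theta_L(x_u:s)$ and $\Theta_R(x_u:s)$ can
be computed in $O(n)$ time.
\end{lemma}

\begin{proof}
Consider only indices $i$ with $W_{0,i}(s)>0$. Put $M(u,i)=g_i(x_u:s)$ for $i<u$,
and $M(u,i)=-\infty$ otherwise. For $i<u<u'$,
\[
M(u',i)-M(u,i)=x_{u'}-x_u+W_{0,i}(s)
\left(\frac1{c(x_u,x_{u'})}-\frac1{c(x_i,x_u)}\right)^{+},
\]
which is nondecreasing in $i$. If $i<i'$ and $M(u,i)<M(u,i')$, then $i'<u$, and
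so $M(u',i)<M(u',i')$ for all $u'>u$. Now apply Lemma~\ref{lem:smawk}. The case
of $\Theta_R$ is symmetric.
\end{proof}

\begin{definition}
The left and right \emph{backlogs} of $s$ at sink $y$ and time $T$ are
\begin{align*}
B_L(y,T:s)&=\max\Bigl\{0,\ \max_{x_i<y}\bigl(W_{0,i}(s)-a_i(y,T)\bigr)\Bigr\},\\
B_R(y,T:s)&=\max\Bigl\{0,\ \max_{x_j>y}\bigl(W_{j,n}(s)-\bar a_j(y,T)\bigr)\Bigr\}.
\end{align*}
\end{definition}

By Observation~\ref{obs:deadline}, $B_L(y,T:s)=0$ exactly when
$\Theta_L(y:s)\le T$. The key lemma follows the backlog while the deadline grows
and the sink moves to the left.

\begin{lemma}\label{lem:key}
Let $y:[0,T_{\max}]\to[x_0,x_n]$ be a given nonincreasing piecewise linear
function of size $O(n)$, and let $s$ be a scenario. Then
$T\mapsto B_L(y(T),T:s)$ is nonincreasing and piecewise linear of size $O(n)$,
and it can be constructed in $O(n)$ time.
\end{lemma}

\begin{proof}
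Monotonicity follows from Observation~\ref{obs:deadline}. Put
$f_i(T)=W_{0,i}(s)-a_i(y(T),T)$ if $x_i<y(T)$, and $f_i(T)=-\infty$ otherwise.
It suffices to construct $\max_i f_i$.

Let $i<i'$, and consider the times $T$ with $x_{i'}<y(T)$. Write $\tau=T-y(T)$
and $C=c(x_{i'},y(T))$. Both are nondecreasing in $T$. Since
$c(x_i,y(T))=\min\{C,c(x_i,x_{i'})\}$,
\[
a_{i'}-a_i=C\bigl((\tau+x_{i'})^+-(\tau+x_i)^+\bigr)
+\bigl(C-c(x_i,x_{i'})\bigr)^+(\tau+x_i)^+ .
\]
This is nondecreasing in $C$ and in $\tau$. Consequently,
\begin{equation}\label{eq:tm}
f_i(T')<f_{i'}(T')\ \Longrightarrow\ f_i(T)<f_{i'}(T)
\qquad\text{for all }T<T'.
\end{equation}
So the least index $\iota(T)$ that maximizes $f_i(T)$ is nonincreasing in $T$.

Cut the time axis at its two ends, at the breakpoints of $y$, at the times when a
nonconstant piece of $y$ passes a vertex, and at the times when $T-y(T)=-x_i$ for
some $i$. Since $y$ is monotone and $T-y(T)$ is strictly increasing, there are
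$O(n)$ cuts, and merging lists them in order in $O(n)$ time. By \eqref{eq:tm} and
Lemma~\ref{lem:smawk}, we can find $\iota$ at all the cuts in $O(n)$ time.

Between consecutive cuts $T<T'$, each $f_i$ is linear or $-\infty$, and only the
indices from $\iota(T')$ to $\iota(T)$ are needed. The slope of a finite $f_i$ is
$0$ if $\tau+x_i<0$, and is $-c(x_i,y)\,d\tau/dT$ otherwise. So these lines are
sorted by slope, and their upper envelope takes $O(1+\iota(T)-\iota(T'))$ time
and space. These bounds sum to $O(n)$.
\end{proof}

\section{The proof of Theorem~\ref{thm:chains}}\label{sec:chains}

We define $2n+2$ families. Each consists of an interval of \emph{admissible}
deadlines $T\le T_{\max}$ and three functions $p(T)$, $q(T)$ and $b(T)$. In each
family we put $E(T)=q(T)-p(T)$.

\paragraph{The saturated family of an index $k$.}
Let $s^k=s[0,S_k]$, and let $y_k(T)$ be the leftmost point $y$ with
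$\Theta_R(y:s^k)\le T$. This function is nonincreasing and piecewise linear, and
it can be constructed in $O(n)$ time from Lemma~\ref{lem:all} and
Observation~\ref{obs:mono}. Call $T$ admissible if $B_L(y_k(T),T:s^-)=0$. Put
\[
p(T)=B_L(y_k(T),T:s^k),\qquad q(T)=S_k,\qquad b(T)=k .
\]

\paragraph{The anchored family of an index $u$.}
Call $T$ admissible if $T\ge\Theta(x_u:s^-)$. Put
\[
p(T)=B_L(x_u,T:s^+),\qquad q(T)=S_n-B_R(x_u,T:s^+),\qquad
b(T)=\min\{b\ge u:S_b\ge q(T)\}.
\]

By Lemma~\ref{lem:key} and its mirror image, in every family $E$ and $b$ are
nondecreasing and piecewise linear of size $O(n)$. They can be constructed in
$O(n)$ time. For $b$ in an anchored family, this is done by merging $q$ with the
sorted list $S_0,\dots,S_n$.

\begin{lemma}\label{lem:sound}
In every family and for every admissible $T$, the scenario $s=s[p(T),q(T)]$ is
well defined. It satisfies $\Theta_\OPT(s)\le T$, and
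$W_{0,k'}(s)=W^-_{0,k'}+E(T)$ for all $k'\ge b(T)$.
\end{lemma}

\begin{proof}
Take the saturated family of $k$, and let $y=y_k(T)$. Admissibility gives
$W^-_{0,i}\le a_i(y,T)$ for all $x_i<y$. Hence $p\le S_k$, and for these $i$,
\[
W_{0,i}(s)=\max\{W^-_{0,i},\ W_{0,i}(s^k)-p\}\le a_i(y,T).
\]
So $\Theta_L(y:s)\le T$. Also $\Theta_R(y:s)\le\Theta_R(y:s^k)\le T$.

In the anchored family of $u$, the same computation with $s^+$ applies on each
side of $x_u$. It gives $p\le S_{u-1}$, $q\ge S_u$ and $\Theta(x_u:s)\le T$. The
last claim of the lemma holds in both families because $q\le S_{b(T)}$.
\end{proof}

\begin{lemma}\label{lem:complete}
Let $(s',y')$ be $k$-saturated or $k$-anchored. Then some family has an
admissible $T\le\Theta(y':s')$ with $b(T)\le k$ and
$W^-_{0,k}+E(T)\ge W_{0,k}(s')$.
\end{lemma}

\begin{proof}
Put $T=\Theta(y':s')$.

\emph{Case 1: the pair is $k$-saturated.}
Then $s'$ agrees with $s^k$ to the right of $y'$, so $y_k(T)\le y'$. For
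$x_i<y_k(T)$ we obtain
\[
W^-_{0,i}\le W_{0,i}(s')\le a_i(y',T)\le a_i(y_k(T),T).
\]
Thus $T$ is admissible in the saturated family of $k$. No weight of $s'$ exceeds
the corresponding weight of $s^k$, and the two scenarios agree after $v_k$. So
\[
W_{0,i}(s^k)-a_i(y_k(T),T)\le W_{0,i}(s^k)-W_{0,i}(s')\le W^+_{0,k}-W_{0,k}(s').
\]
Hence $p(T)\le W^+_{0,k}-W_{0,k}(s')$, as required.

\emph{Case 2: $y'=x_u$ with $u<k$.}
Then $T$ is admissible in the anchored family of $u$. Since
$W_{0,i}(s')\le a_i(x_u,T)$ for all $i<u$, the weights of $s'$ to the left of
$x_u$ fall short of their upper bounds by at least $p(T)$ in total. Likewise,
those to the right of $x_u$ fall short by at least $S_n-q(T)$. So the total
surplus of $s'$ is at most $E(T)$. If $q(T)\le S_k$, then $b(T)\le k$ and we are
done.

If $q(T)>S_k$, raise the weights of $s'$ on $v_{u+1},\dots,v_k$ to their upper
bounds, and call the result $s''$. To the right of $x_u$, no weight of $s''$
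exceeds that of $s[p(T),q(T)]$. So $\Theta(x_u:s'')\le T$, by the proof of
Lemma~\ref{lem:sound}. The pair $(s'',x_u)$ is $k$-saturated and
$W_{0,k}(s'')\ge W_{0,k}(s')$, so Case~1 applies.
\end{proof}

We can now build the chains. In each family, split the admissible interval into
$O(n)$ pieces on which $E$ is linear and $b$ is constant. On each piece, $E$ is
either identically zero or everywhere positive. Discard the pieces of the first
kind. For every other piece, in order, output the limits of $(E(T),T,b(T))$ at
its two ends. This produces a chain of $O(n)$ candidates in $O(n)$ time.

If $W^-_{0,n}>0$, add one more chain, consisting of the single candidate
$(0,\Theta_\OPT(s^-),b_0)$. Here $b_0$ is the least index with $w^-_{b_0}>0$, and
$\Theta_\OPT(s^-)$ is found in $O(n)$ time from Lemma~\ref{lem:all}.

\emph{Proof of (a).}
Suppose that $T$ is admissible and $E(T)>0$. By Lemma~\ref{lem:sound}, each term
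of \eqref{eq:G} for $(E(T),T,b(T))$ is at most $R(x:s[p(T),q(T)])$, and hence at
most $R_{\max}(x)$. This bound is preserved under limits within a piece. The
terms of the extra candidate are at most $R(x:s^-)$.

\emph{Proof of (b).}
Theorem~\ref{thm:red} and Lemma~\ref{lem:complete} give an index $k$ with
$x_k<x$, a family, and an admissible $T$, such that $b(T)\le k$,
$W^-_{0,k}+E(T)>0$ and
\[
x-x_k+\frac{W^-_{0,k}+E(T)}{c(x_k,x)}-T\ \ge\ R(x:s).
\]
The left side is linear on the piece containing $T$. So if $E(T)>0$, one of the
two candidates of this piece does at least as well. If $E(T)=0$, then
$W^-_{0,k}>0$, so $b_0\le k$. Also $\Theta_\OPT(s^-)\le T$ by
Lemma~\ref{lem:sound}, so the extra candidate does at least as well. This proves
Theorem~\ref{thm:chains}.\qed

\medskip
\emph{Note: If all sinks must be vertices, then only the first paragraph of the
proof of Theorem~\ref{thm:red} is needed. Define $y_k(T)$ as the leftmost
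qualifying vertex, and end the search by comparing $x_l$ with $x_r$. The rest of
the argument is unchanged.}

\section{The proof of Theorem~\ref{thm:hard}}\label{sec:hard}

As is usual in geometric reductions from 3SUM \cite{GO}, we place the input
numbers on curves. Each input set contributes a polygonal approximation to a
smooth function. The smooth functions cancel in the regret, and the approximation
errors vanish together only at a solution.

\subsection{Two gadgets}

The first gadget shows that it suffices to encode a problem in $R_{\max}(x_n)$.

\begin{lemma}\label{lem:end}
Let $\theta>0$ and $\Lambda=\Theta_L(x_n:s^-)$, and suppose that
$w_n^-=w_n^+\le c_{n-1}\Lambda$. Raise $w_n^+$ to $c_{n-1}(\Lambda+\theta)$. This
does not change $R_{\max}(x_n)$. If $R_{\max}(x_n)<\theta$, then $x_n$ is the
only minmax regret sink of the new instance. If $R_{\max}(x_n)>\theta$, then
$x_n$ is not a minmax regret sink, and every sink has maximum regret above
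$\theta$.
\end{lemma}

\begin{proof}
Raising $w_n$ does not affect $\Theta(x_n:s)$ and cannot decrease
$\Theta_\OPT(s)$. So $R_{\max}(x_n)$ is unchanged. The scenario obtained from
$s^-$ by raising only $w_n$ to its new bound gives every $x<x_n$ a regret of at
least $x_n-x+\theta$.

Every scenario satisfies $\Theta_\OPT(s)\ge\min\{\Lambda,w_n(s)/c_{n-1}\}$. So
for $x$ inside the last edge,
\[
R_{\max}(x)\le\max\{R_{\max}(x_n)-(x_n-x),\ \theta+x_n-x\}.
\]
If $R_{\max}(x_n)>\theta$, this is less than $R_{\max}(x_n)$ for $x$ close to
$x_n$.
\end{proof}

The second gadget realizes a convex function.

\begin{lemma}\label{lem:block}
Let $\mu_0>\dots>\mu_m>0$ and $\nu_0\le\dots\le\nu_m$. Take consecutive vertices
at positions $\xi_0<\dots<\xi_m<x$ with $\nu_0+\xi_0>0$, and put
$M_i=(\nu_i+\xi_i)/\mu_i$. Then $0<M_0<\dots<M_m$.

Suppose that the total weight up to and including $\xi_i$ is $\alpha+M_i>0$, that
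the edge leaving $\xi_i$ to the right has capacity $1/\mu_i$, and that no edge
between $\xi_m$ and $x$ has capacity below $1/\mu_m$. Then the largest of the
terms of $\Theta_L(x:s)$ at these vertices is $x+\max_i(\mu_i\alpha+\nu_i)$.
\end{lemma}

\begin{proof}
The positive numbers $\nu_i+\xi_i$ and $1/\mu_i$ both increase with $i$. Since
$c(\xi_i,x)=1/\mu_i$, the term at $\xi_i$ is
$x-\xi_i+\mu_i(\alpha+M_i)=x+\mu_i\alpha+\nu_i$.
\end{proof}

The ordering conditions hold for the lines of any strictly increasing, convex,
piecewise linear function whose breakpoints are nonnegative. We call these
vertices a \emph{block} for the function. The vertices of a block are always
spaced evenly in the stated range.

\subsection{Proof of part (a)}

Let the input sets be $A,B,Z\subseteq\{0,\dots,U\}$. We may assume that $U$
exceeds a large constant and that each set has at least two elements. Put
$\eps=U^{-2}$ and $\delta=2/U$. Multiply the sets by $\eps$, so that they lie in
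$[0,\delta/2]$. Let $B'=B\cup\{-\delta,\delta\}$ and $\phi(t)=4(1-e^{-t})$. We
first describe an instance with real data, and round it at the end.

\begin{itemize}
\item \emph{Left part.} The curve $(\phi(a)-a,\ 1+\phi(a))$, $0\le a\le\delta$, is
the graph of a function with slope $4/3+O(\delta)$ and second derivative
$4/27+O(\delta)$. Let $\lambda$ be its piecewise linear interpolant at the points
$a\in A$. Place a block for $\lambda$ in $[-2\delta,-\delta)$. Only $w_0$ is
uncertain here: $w_0=\alpha+M_0$, where $\alpha$ ranges over the domain of
$\lambda$. The capacities and the total weight of this part are
$3/4+O(\delta)$.

\item \emph{Middle part.} Place a vertex at each $b\in B'$, and give the edge to
its right capacity $e^{-b}$. Let $b^+$ be the position of the next vertex on the
path, and put
\[
F(b)=e^{-b}(5+2b-b^+)-4=1+O(\delta).
\]
The vertex at $-\delta$ has weight $0$. For $b<\delta$, the vertex at $b^+$ has
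weight $F(b)-F(b^+)$. This is at least $(3-O(\delta))(b^+-b)>0$.

\item \emph{Right part.} For each $z\in Z$, place a vertex at
$2\delta+\phi(z)-z$, and give the edge to its right capacity $1$. The first of
these vertices has weight $F(\delta)+\phi(\min Z)$. Every other one has weight in
$[0,\phi(z)-\phi(z^-)]$, where $z^-$ is the predecessor of $z$ in $Z$. The path
ends at $x_n=5\delta$, with $w_n=0$.
\end{itemize}

Given a legal scenario, define reals $a\in[\min A,\max A]$ and
$z\in[\min Z,\max Z]$ by requiring that $\alpha=\phi(a)-a$ and that the right part
has total weight $F(\delta)+\phi(z)$. Put
\[
y^*=z-a,\qquad \psi(y)=1+y+\phi(z-y),\qquad T^*=\psi(y^*)=1+\alpha+z .
\]
Note that $|y^*|\le\delta/2$, and that $\psi'=-3+O(\delta)$ on
$[-\delta,\delta]$.

\emph{The optimal time.}
Let $y\in[-\delta,\delta]$. The terms of $\Theta_L(y:s)$ from the middle part are
$3/4+O(\delta)$. So by Lemma~\ref{lem:block},
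\[
\Theta_L(y:s)=y+\lambda(\alpha)=T^*+(y-y^*)+\eta,
\qquad\text{where }\eta=\lambda(\alpha)-1-\phi(a).
\]
By convexity $\eta=\Omega(\dist(a,A)^2)$, and $\eta=0$ if $a\in A$.

Let $b$ be the largest element of $B'$ with $b\le y$. For $b'\in B'$ with
$b'\ge b$, the term of $\Theta_R(y:s)$ at $b'^+$ is
\[
b'^+-y+e^{b'}\bigl(F(b')+\phi(z)\bigr)=b'-y+\psi(b').
\]
This decreases with $b'$, and the remaining terms are $O(\delta)$. Hence, for
some $\sigma\in[2,4]$,
\[
\Theta_R(y:s)=\psi(b)-(y-b)\ \ge\ \psi(y)+\dist(y,B')
=T^*-\sigma(y-y^*)+\dist(y,B').
\]
These two estimates show that $\Theta(y:s)-T^*$ is at least $|y-y^*|$. Adding
$\sigma$ times the first to the second shows that it is also at least
$(\sigma\eta+\dist(y,B'))/(\sigma+1)$. For $|y|>\delta$, monotonicity gives
$\Theta(y:s)\ge T^*+\delta/2$. Therefore
\begin{equation}\label{eq:opt3}
\Theta_\OPT(s)\ge T^*+\Omega\bigl(\dist(a,A)^2+\dist(z-a,B')\bigr).
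\end{equation}
If $a\in A$ and $z-a\in B$, then $\Theta(y^*:s)=T^*$.

\emph{The time to $x_n$.}
The terms from the right part are $7/4+O(\delta)$, and all others are at most
$1+O(\delta)$. Let $M$ be the last of the numbers $M_i$ of the left block, and
put $R_0=3\delta+M+F(-\delta)-1=3/4+O(\delta)$. The term of $z'\in Z$ is at most
\[
R_0+1+\alpha+\min\{\phi(z),\phi(z')\}-\phi(z')+z'\ \le\ R_0+T^*-|z-z'|,
\]
because $\phi'\ge2$. So
\begin{equation}\label{eq:end3}
\Theta(x_n:s)\le R_0+T^*-\dist(z,Z).
\end{equation}
Equality holds if $z\in Z$ and the right part is filled from left to right.

\emph{Conclusion.}
If the 3SUM instance has a solution, the equality cases give
$R_{\max}(x_n)\ge R_0$. If it has none, then in every scenario one of the three
distances in \eqref{eq:opt3} and \eqref{eq:end3} is at least $\eps/3$. In that
case $R_{\max}(x_n)\le R_0-\Omega(U^{-4})$.

Finally, move every position, capacity and weight bound by $O(U^{-8})$ to a
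multiple of $U^{-8}$, making all lower bounds positive and keeping fixed weights
fixed. Since $\delta=2/U$, a constant number of Taylor terms per exponential
suffices for this. There are $O(U)$ vertices, so at corresponding sinks and
scenarios every term of Lemma~\ref{lem:evac} with a nonzero weight sum changes by
$O(U^{-7})$. The other terms remain $O(\delta)$, and they never determine
$\Theta\ge1-O(\delta)$. Thus $R_{\max}(x_n)$ changes by $O(U^{-7})$.

Apply Lemma~\ref{lem:end} with $\theta=R_0-U^{-5}$, rounded in the same way. The
resulting path has $O(|A|+|B|+|Z|)$ vertices and is built in linear time after
sorting. Either a minmax regret sink or its regret decides the 3SUM
instance.\qed

\subsection{Proof of part (b)}

We may assume that $N$ is large, $|B|\ge2$ and $D\ne\emptyset$. Put
$\kappa=N^{-3}$, $\delta=N^{-4}$ and $\eps=N^{-5}$. Then $\delta=o(\kappa)$ and
$\kappa\delta^2=o(\eps^2)$. Multiply the four sets by $\eps$, and let
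$Z'=Z\cup\{-2\delta,2\delta\}$. Define
\begin{align*}
f(t)&=(1-\kappa)t-t^2/2, & J(z)&=\kappa(z+3\delta)-z^2/4,\\
\bar f(\rho)&=(1+\kappa)\rho-\rho^2/2, & K_d(E)&=(1/2+d/4)E-d^2/8 .
\end{align*}
On $[-2\delta,2\delta]$ we have $0<J\le5\kappa\delta$ and
$\kappa/2\le J'\le2\kappa$. For $t,\rho\in[0,\delta]$, put
\[
T^*=\tfrac12\bigl(t+\rho+J(\rho-t)\bigr).
\]
Expanding gives $f(t)+\bar f(\rho)=2T^*-3\kappa\delta-(t+\rho)^2/4$, and this is
also $t+\rho+O(\kappa\delta)$. So for $d\in[0,2\delta]$,
\begin{equation}\label{eq:ident}
K_d\bigl(f(t)+\bar f(\rho)\bigr)
=T^*-\tfrac32\kappa\delta-\tfrac18(t+\rho-d)^2+o(\eps^2).
\end{equation}
The path has four parts, one for each set.

\begin{itemize}
\item \emph{Remote part.} For each $t\in\{0,\eps,\dots,\delta\}$, place a vertex
at $-1-t$. Put $f_t=f(t)$ if $t\in A$, and $f_t=f(t)-\eps^2$ otherwise. Put
$f_{-\eps}=f(-\eps)$. The vertex for $t$ has weight in $[0,\Delta_t]$, where
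\[
\Delta_t=f_t-f_{t-\eps}=(1-\kappa)\eps\,(1+O(\delta)).
\]
The vertex for $t=0$ is an exception: its weight is fixed at $\Delta_0$.

\item \emph{Middle part.} For each $z\in Z'$, place a vertex at
$y_z=(z-J(z))/2$. Give the edge to its left capacity
$C_z=(1-\kappa)\eps/J(z)$. These capacities decrease from left to right and are
at least $N^2/6$. All edges within the remote part have capacity $C_{-2\delta}$.
The first middle vertex has weight $1+\kappa$, and the others have weight $0$.

\item \emph{Right part.} Let $\rho(Q)$ be the convex piecewise linear interpolant
of the points $(\bar f(b),b)$, $b\in B$. Place a mirrored block for $1+\rho(Q)$ in
$[2\delta,3\delta]$, ending with a vertex $v^*$ at $3\delta$. The block
prescribes the total weight from each of its vertices to the end of the path.
These totals and the capacities of the block are all $1+\kappa+O(\delta)$. Only
the weight of $v^*$ is uncertain here, and $Q$ ranges over the domain of $\rho$.

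\item \emph{Final part.} Let $E=Q+f_{-\eps}+(\text{total remote weight})$. The
parts above fix the total weight of the path as $E+M$, for a constant
$M=2+2\kappa+O(\delta)$. Place a block for the lines $K_d(E)+\nu$, $d\in D$, in
$[3\delta,4\delta]$, starting at $v^*$. Choose the constant $\nu$ so that the
last $M_i$ of this block equals $M$. Then $\nu=1+\kappa+O(\delta)$. The vertices
after $v^*$ receive total weight $O(\delta)$, and $v^*$ receives the rest of the
total prescribed for it by the right part. The path ends at $x_n=5\delta$, with
$w_n=0$.
\end{itemize}

Take a legal scenario $s$, and write $\rho=\rho(Q)$. Let $t$ be the largest value
whose remote vertex has positive weight, and let $w$ be that weight. Let
$\eta\ge\Delta_t-w$ be the total amount by which the remote vertices for
$0,\dots,t$ fall short of their upper bounds. Then $E=f_t-\eta+Q$. Since $\rho$
interpolates the inverse of $\bar f$, we also have
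$Q\le\bar f(\rho)-\frac12\dist(\rho,B)^2$.

\emph{The time to $x_n$.}
The terms from the final part, including $v^*$, are $1+\kappa+O(\delta)$. All
others are at most $1+O(\delta)$. So by Lemma~\ref{lem:block},
$\Theta(x_n:s)=x_n+\nu+\max_{d\in D}K_d(E)$. Put
$R_0=x_n+\nu-1-\frac32\kappa\delta=\kappa+O(\delta)$. Every $K_d$ has slope at
least $1/2$, so \eqref{eq:ident} gives
\begin{equation}\label{eq:end4}
\Theta(x_n:s)\le R_0+1+T^*-\frac\eta2-\frac{f(t)-f_t}2
-\frac{\dist(\rho,B)^2}4-\frac{\dist(\rho+t,D)^2}8+o(\eps^2).
\end{equation}

\emph{The optimal time.}
Let $y_{-2\delta}\le y\le y_{2\delta}$, and let $z$ be the least element of $Z'$
with $y\le y_z$. In $\Theta(y:s)$, the terms from the middle part and from beyond
$v^*$ are $o(1)$. Among the remote terms, the one for $t$ is the largest. Indeed,
passing to $t'<t$ shortens the distance by $t-t'$ and adds at most $2(t-t')/C_z$.
Thus
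\begin{equation}\label{eq:LR}
\Theta_L(y:s)=1+y+t+w/C_z,\qquad \Theta_R(y:s)=1+\rho-y .
\end{equation}
Here $\Delta_t/C_z=J(z)+o(\eps^2)$, so $w/C_z\ge J(z)-6\eta/N^2-o(\eps^2)$. We
bound $\Theta$ from below in two ways: by the average of $\Theta_L$ and
$\Theta_R$, and by $\Theta_R\ge1+\rho-y_z$. Together these give
\[
\Theta(y:s)\ge1+\tfrac12\bigl(t+\rho+J(z)+(\rho-t-z)^+\bigr)
-3\eta/N^2-o(\eps^2).
\]
By the bounds on $J'$,
\[
J(z)+(\rho-t-z)^+\ge J(\rho-t)+\tfrac\kappa2\,|\rho-t-z| .
\]
For a sink outside the middle part, \eqref{eq:LR} at the nearer end of that part
and monotonicity give $\Theta\ge1+T^*+\delta/3$. Therefore
\begin{equation}\label{eq:opt4}
\Theta_\OPT(s)\ge1+T^*+\tfrac\kappa4\dist(\rho-t,Z')-3\eta/N^2-o(\eps^2).
\end{equation}

\emph{Conclusion.}
Suppose that $(a,b)$ is a solution. Take $t=a$, $\eta=0$ and $Q=\bar f(b)$. Then
$\Theta(x_n:s)\ge R_0+1+T^*-o(\eps^2)$ by \eqref{eq:ident}, and
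$\Theta(y_{b-a}:s)=1+T^*+o(\eps^2)$ by \eqref{eq:LR}. So
$R_{\max}(x_n)\ge R_0-o(\eps^2)$.

Suppose that there is no solution. Then in every scenario either $t\notin A$, or
one of $\dist(\rho,B)$, $\dist(\rho-t,Z')$ and $\dist(\rho+t,D)$ is at least
$\eps/2$. Subtracting \eqref{eq:opt4} from \eqref{eq:end4} gives
$R_{\max}(x_n)\le R_0-\eps^2/32+o(\eps^2)$. All the error terms are uniform in
$s$.

Apply Lemma~\ref{lem:end} with $\theta=R_0-\eps^2/64$. The path has $O(N)$
vertices, its data are $O(\log N)$-bit rationals, and it is built in $O(N)$
time.\qed

\section{Conclusion and Possible Extensions}\label{sec:conc}

The minmax regret $1$-sink problem on a path with general capacities can be
solved in $O(n^2)$ time. A near-linear algorithm would give one for 3SUM, and a
truly subquadratic algorithm would give one for Sum--Difference.

We have not shown that the exponent $2$ is optimal under an established
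hypothesis. A reduction from four-term progression detection to Sum--Difference
would do so. Also, the reduction in part (b) of Theorem~\ref{thm:hard} depends on
weights that may be zero. When all lower bounds are positive, we only know that
the exponent lies between that of 3SUM and $2$. The methods of \cite{AV} might
give a truly subquadratic algorithm in that case.

Our techniques do not directly cover several sinks or trees.
Lemma~\ref{lem:narrow} uses the fact that an optimal sink inside an edge balances
exactly two evacuation times, and both extensions would need a substitute for it.

\end{document}
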